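\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}
\usepackage[all]{xy}

\newtheoremstyle{captioned}{2ex}{1ex}{}{0pt}{\bfseries}{}{\newline}
  {\thmnumber{#2} \thmname{#1}\qquad\thmnote{#3}}
\theoremstyle{captioned}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exercise}[theorem]{Exercise}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Grp}{\mathsf{Grp}}
\newcommand{\zEx}{\ -- \textsf{z-Ex}}
\newcommand{\DEx}{\ -- \textsf{DEx}}
\newcommand{\DPN}{\ -- \textsf{DPN}}
\newcommand{\ud}{\underline{d}}
\newcommand{\od}{\overline{d}}
\newenvironment{notes}{\par\medskip\small\textbf{Notes}\par}{\par}

\title{\bfseries The Snake Lemma by Dimension Shifting}
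\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract}\quad
Peschke and Van der Linden proved the Snake Lemma in di-exact categories:
pointed categories with kernels and cokernels in which a kernel followed by a
cokernel can be rewritten as a cokernel followed by a kernel. We give a shorter
proof, starting from the definitions. For a short exact sequence of complexes
with exact middle term, the dimension shift isomorphism can be read off from one
three-term complex. Two such shifts give their theorem on the kernel and
cokernel complexes of a normal morphism of long exact sequences. The Snake
Lemma, in its classical and its relaxed forms, is the case in which almost all
terms are zero. We also recover their weaker hypotheses.

\section*{Introduction}

\subsubsection*{Earlier proofs}

The Snake Lemma has many short proofs in abelian categories; see for instance
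\cite{MacLane,FHH,Bergman}. The usual construction of the connecting map pulls
back a cokernel or pushes out a kernel, and needs the result to be a map of the
same kind. The pullback half of this remains available in the homological
categories of Borceux and Bourn \cite{BB}.

Peschke and Van der Linden \cite{PVdL} discovered that neither half is needed.
The central result of their self-dual theory is that the Snake Lemma holds in
every \emph{di-exact} category. Their argument has three stages.
\begin{enumerate}
\item For short exact rows \cite[2.2.2]{PVdL}, they build two exact
$(3\times3)$-diagrams, compare each with the given diagram, and join the results
by three applications of a Pure Snake Lemma.
\item A further argument reduces the relaxed version, in which the rows need not
be short exact, to the first stage \cite[2.2.4]{PVdL}.
\item They compare the homology of the kernel and the cokernel of a normal
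morphism of long exact sequences \cite[2.4.4]{PVdL}. This uses the first stage
and a proposition saying that normal images preserve normal maps.
\end{enumerate}
Caviglia, Mesiti and Van der Linden \cite{CMV} have since lifted the Snake Lemma
to 2-categories. Their connecting map is again assembled from the Pure Snake
Lemma.

\subsubsection*{The present approach}

We prove the result of the third stage directly, and obtain the other two from it
by filling a diagram with zeros. The direct proof rests on one observation. Let
$N\to A\to I$ be a short exact sequence of complexes with $A$ exact, and let $Z$
be the image of $A_n\to A_{n-1}$. Then the homology of
\[
  N_n\longrightarrow Z\longrightarrow I_{n-1}
\]
is $H_{n-1}(N)$ if computed as a cokernel, and $H_n(I)$ if computed as a kernel.
Each of the two arrows is a kernel followed by a cokernel, so the axiom of a
di-exact category applies to them as they stand. It shows that the two
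computations agree.

The proof of the Snake Lemma consists of (\ref{lem:selfdual}),
(\ref{lem:shift}), (\ref{thm:kercoker}) and (\ref{thm:snake}). It uses no
$(3\times3)$-diagram, no recognition criterion for pullbacks or pushouts, and no
reduction from one form of the Snake Lemma to another. The theorems are those of
\cite{PVdL}; what we contribute is the proof. The notes to
Section~\ref{sec:homology} say which of its ingredients were known.

\subsubsection*{Preliminaries}

No result from the literature is assumed. The terminology is that of
\cite{PVdL}, and the tag in each caption names the setting of the statement.

\begin{center}\textbf{Leitfaden}\end{center}
\[
\xymatrix@C=1.6em{
*+[F]{\txt{(\ref{sec:normal}) Normal\\ maps}}\ar[r]&
*+[F]{\txt{(\ref{sec:homology}) The dimension\\ shift}}\ar[r]&
*+[F]{\txt{(\ref{sec:snake}) The Snake\\ Lemma}}\ar[r]&
*+[F]{\txt{(\ref{sec:weak}) Weaker\\ axioms}}}
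\]

\section{Normal Maps}\label{sec:normal}

This section fixes the language and records the cancellation rules for kernels.
We write $\ker f\colon\Ker f\to X$ and $\coker f\colon Y\to\Coker f$ for the
kernel and the cokernel of $f\colon X\to Y$.

\begin{definition}[z-Exact and di-exact categories]
A category is \emph{z-exact} (\textsf{z-Ex}) if it has a zero object, kernels and
cokernels. Kernels are also called \emph{normal monomorphisms}, and cokernels
\emph{normal epimorphisms}. Given a normal monomorphism $\mu$ and a normal
epimorphism $\varepsilon$, a composite $\mu\varepsilon$ is called \emph{normal},
and a composite $\varepsilon\mu$ \emph{antinormal}. A z-exact category is
\emph{di-exact} (\textsf{DEx}) if all its antinormal maps are normal.
\end{definition}

These notions are self-dual. Abelian categories, the category $\Grp$ of groups,
and the category of pointed sets are di-exact.

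\begin{lemma}[Cancellation\zEx]\label{lem:cancel}
Let $m$ be a monomorphism. The following statements and their duals hold.
\begin{enumerate}[(i)]
\item A normal monomorphism is the kernel of its cokernel.
\item $\ker(mf)=\ker f$.
\item If $mu=\ker g$, then $u=\ker(gm)$.
\item If $mf$ is normal, then so is $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\mu=\ker g$, then $g$ factors through $\coker\mu$. So a map killed by
$\coker\mu$ is killed by $g$, and factors through $\mu$.

(ii) We have $mfx=0$ exactly when $fx=0$.

(iii) The map $u$ is monic and $gmu=0$. If $gmx=0$, then $mx=muy$ for some $y$,
whence $x=uy$.

(iv) Write $mf=\mu\varepsilon$ with $\mu$ a normal monomorphism and $\varepsilon$
a normal epimorphism. By (ii), $\ker f=\ker\varepsilon$. By the dual of (i),
$f=u\varepsilon$ for some $u$. Then $mu=\mu$, so $u$ is a normal monomorphism by
(iii).
\end{proof}

By (i), (ii) and their duals, the factors of a normal map $f=\mu\varepsilon$ are
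$\varepsilon=\coker(\ker f)$ and $\mu=\ker(\coker f)$. The object between them is
the \emph{image} of $f$. In particular, a normal map with zero cokernel is a
normal epimorphism, and dually.

\begin{definition}[Exactness\zEx]
A pair $U\xrightarrow{f}V\xrightarrow{g}W$ is \emph{exact} if $f$ is a normal
epimorphism followed by $\ker g$; the dual property is called \emph{coexact}. The
pair is \emph{short exact} if $f=\ker g$ and $g=\coker f$. A \emph{long exact
sequence} is a $\mathbb Z$-indexed chain complex which is exact in every degree.
\end{definition}

When $f$ and $g$ are both normal, exactness says $\ker(\coker f)=\ker g$ and
coexactness says $\coker f=\coker(\ker g)$. These are equivalent by
(\ref{lem:cancel}.i). Hence the notion of long exact sequence is self-dual, and
the differential $d_n$ of such a sequence is $\coker d_{n+1}$ followed by
$\ker d_{n-1}$.

\section{Homology and the Dimension Shift}\label{sec:homology}

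We first compare the two constructions of homology, and then apply the comparison
to the three-term complex of the introduction.

\begin{definition}[Kernel and cokernel homology\zEx]
For $U\xrightarrow{f}V\xrightarrow{g}W$ with $gf=0$, put
\[
  H^c(f,g)=\Coker(U\to\Ker g),\qquad H^k(f,g)=\Ker(\Coker f\to W).
\]
For a chain complex $D$, write $Z_n(D)=\Ker d_n$, and let
\[
  \ud_n\colon D_n\to Z_{n-1}(D),\qquad \od_n\colon\Coker d_{n+1}\to D_{n-1}
\]
be the maps induced by $d_n$. Put $H^c_n(D)=\Coker\ud_{n+1}$ and
$H^k_n(D)=\Ker\od_n$. The complex is \emph{normal}, \emph{subnormal} or
\emph{cosubnormal} if, respectively, all $d_n$, all $\ud_n$ or all $\od_n$ are
normal.
\end{definition}

\begin{lemma}[The two homologies agree\DEx]\label{lem:selfdual}
Let $gf=0$. Suppose that $f$ is an epimorphism followed by a normal monomorphism,
and that $g$ is a normal epimorphism followed by a monomorphism. Then there is a
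natural isomorphism $H^c(f,g)\cong H^k(f,g)$.
\end{lemma}
\begin{proof}
We show that both objects are the image of the antinormal, hence normal, map
\[
  \theta=(\coker f)(\ker g)\colon\Ker g\longrightarrow\Coker f.
\]
Write $f=\mu e$ with $e$ epic and $\mu$ a normal monomorphism. Then
$\mu=\ker(\coker f)$. Also $g\mu=0$, so $\mu=(\ker g)u$ for some $u$, and
$u=\ker\theta$ by (\ref{lem:cancel}.iii). The image of $\theta$ is therefore
$\Coker u=\Coker(ue)=H^c(f,g)$. Dually, it is $H^k(f,g)$.

The isomorphism is the only map for which
$\Ker g\to H^c(f,g)\to H^k(f,g)\to\Coker f$ equals $\theta$. So it commutes with
morphisms of three-term complexes.
\end{proof}

\begin{lemma}[Dimension shift\DEx]\label{lem:shift}
Let $N\xrightarrow{i}A\xrightarrow{p}I$ be a degreewise short exact sequence of
chain complexes in which $A$ is long exact. Then $N$ is subnormal, $I$ is
cosubnormal, and there are natural isomorphisms
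\[
  H^c_{n-1}(N)\cong H^k_n(I).
\]
\end{lemma}
\begin{proof}
Factor $d_n^A$ through $Z=\Coker d^A_{n+1}=\Ker d^A_{n-1}$, and define $f$ and $g$
by the diagram
\[
\xymatrix@R=4ex@C=3.5em{
N_n\ar[d]_-{i_n}\ar[dr]^-{f}&&\\
A_n\ar[r]_-{\coker d_{n+1}}&Z\ar[r]^-{\ker d_{n-1}}\ar[dr]_-{g}&
A_{n-1}\ar[d]^-{p_{n-1}}\\
&&I_{n-1}.}
\]
We have $gf=pdi=dpi=0$. Both $f$ and $g$ are antinormal, hence normal.

A map into $\Ker g$ is a map into $A_{n-1}$ which is killed by both $d$ and $p$.
Since $i$ is the degreewise kernel of $p$, a map into $Z_{n-1}(N)$ is the same
thing. Thus $\Ker g=Z_{n-1}(N)$ as subobjects of $A_{n-1}$. The map
$N_n\to\Ker g$ induced by $f$ is $\ud^N_n$, since both become $d_ni_n$ in
$A_{n-1}$. So $\ud_n^N$ is normal by (\ref{lem:cancel}.iv), and
$H^c(f,g)=H^c_{n-1}(N)$.

Dually, $\Coker f=\Coker d^I_{n+1}$, the map $\od^I_n$ is normal, and
$H^k(f,g)=H^k_n(I)$. Now apply (\ref{lem:selfdual}). The identifications are
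given by universal properties, so the resulting isomorphism is natural.
\end{proof}

\begin{theorem}[Kernel and cokernel complexes\DEx]\label{thm:kercoker}
Let $\alpha\colon A\to B$ be a morphism of long exact sequences with every
$\alpha_n$ normal. Then the complex $N$ of the objects $\Ker\alpha_n$ is
subnormal, the complex $C$ of the objects $\Coker\alpha_n$ is cosubnormal, and
\[
  H^c_{n-1}(N)\cong H^k_{n+1}(C),
\]
naturally in $\alpha$.
\end{theorem}
\begin{proof}
The images of the maps $\alpha_n$ form a complex $I$, and we have short exact
sequences $N\to A\to I$ and $I\to B\to C$. Apply (\ref{lem:shift}) to both. This
gives the assertions on $N$ and $C$, and the outer isomorphisms in
\[
  H^c_{n-1}(N)\;\cong\;H^k_n(I)\;\cong\;H^c_n(I)\;\cong\;H^k_{n+1}(C).
\]
It also shows that $I$ is cosubnormal and subnormal. The first property makes
$d^I_{n+1}$ an epimorphism followed by a normal monomorphism. The second makes
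$d^I_n$ a normal epimorphism followed by a monomorphism. So (\ref{lem:selfdual})
gives the middle isomorphism.
\end{proof}

\begin{notes}
\textbf{Sources}\quad Lemma~\ref{lem:selfdual} is the self-duality of homology of
\cite[\S\S2.3, 2.5]{PVdL}. There it is shown to be equivalent to the Pure Snake
Lemma, and is traced to the homology axiom of Grandis \cite{Grandis}. For the
diagram of the Snake Lemma, our three uses of it correspond to the three uses of
the Pure Snake Lemma in \cite{PVdL}. The saving comes from (\ref{lem:shift}),
which makes the diagrams surrounding those three uses unnecessary.

In abelian categories, (\ref{lem:shift}) and the passage through the image
complex are familiar, but one normally obtains them from the long exact homology
sequence, and thus from the Snake Lemma. Running the implication the other way is
close in spirit to the spectral sequence proof of the Snake Lemma \cite{Vakil}.
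It is also close to the work of Bergman \cite{Bergman}, who proves shift
isomorphisms for double complexes in abelian categories and pads the snake diagram
as we do below.
\end{notes}

\section{The Snake Lemma}\label{sec:snake}

We now specialize (\ref{thm:kercoker}) to rows of finite length. This gives the
classical and the relaxed Snake Lemma at once, together with the two end terms of
the strong form posed as an exercise in \cite[\S2.4]{PVdL}.

\begin{theorem}[Snake Lemma\DEx]\label{thm:snake}
In the commutative diagram
\[
\xymatrix@R=4ex@C=3em{
K\ar[r]^-{k}\ar[d]_-{\kappa}&X\ar[r]^-{q}\ar[d]_-{\xi}&Q\ar[d]^-{\rho}\\
L\ar[r]_-{l}&Y\ar[r]_-{r}&R}
\]
let $q=\coker k$ and $l=\ker r$, and let $k$, $r$, $\kappa$, $\xi$, $\rho$ be
normal. Then there is an exact sequence of normal maps
\begin{multline*}
0\to\Ker k\to\Ker\kappa\to\Ker\xi\xrightarrow{\ q^*\ }\Ker\rho\\
\xrightarrow{\ \partial\ }\Coker\kappa\xrightarrow{\ l_*\ }\Coker\xi\to
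\Coker\rho\to\Coker r\to0,
\end{multline*}
natural in the diagram, in which all maps except $\partial$ are induced by the
rows. If the rows are short exact, then $\Ker k=0=\Coker r$, and this is the
classical six-term sequence.
\end{theorem}
\begin{proof}
Place $K$, $X$, $Q$ in degrees $2$, $1$, $0$, and extend the diagram to
\begin{equation}\label{eq:padded}
\vcenter{\xymatrix@R=4ex@C=2em{
A\colon\ \cdots\ 0\ar[r]&\Ker k\ar[r]\ar[d]&K\ar[r]\ar[d]_-{\kappa}&
X\ar[r]\ar[d]_-{\xi}&Q\ar[r]\ar[d]_-{\rho}&0\ar[r]\ar[d]&0\ \cdots\\
B\colon\ \cdots\ 0\ar[r]&0\ar[r]&L\ar[r]&Y\ar[r]&R\ar[r]&\Coker r\ar[r]&
0\ \cdots}}
\end{equation}
The new squares commute because $l$ is monic and $q$ is epic. The rows are long
exact and the vertical maps are normal, so (\ref{thm:kercoker}) applies. The
complexes $N$ and $C$ are the two halves of the asserted sequence.

For $j\geq1$ we have $C_{j+2}=0$, hence $H^c_j(N)\cong H^k_{j+2}(C)=0$. So the
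normal map $\ud^N_{j+1}$ is a normal epimorphism; that is, $N$ is exact in degree
$j$. Since $N_{-1}=0$, the map $q^*=\ud^N_1$ is normal and $H^c_0(N)=\Coker q^*$.
Thus all differentials of $N$ are normal. Dually, all differentials of $C$ are
normal, $C$ is exact in degrees $\leq1$, and $H^k_2(C)=\Ker l_*$.

The remaining isomorphism $H^c_0(N)\cong H^k_2(C)$ defines a natural map
\[
  \partial\colon\ \Ker\rho\longrightarrow\Coker q^*\cong\Ker l_*
  \longrightarrow\Coker\kappa.
\]
By construction $\partial$ is normal, its kernel is the image of $q^*$, and its
image is the kernel of $l_*$.
\end{proof}

The standard consequences follow in the standard way. Taking $\kappa$, $\xi$,
$\rho$ to be normal monomorphisms, or normal epimorphisms, between short exact rows
gives the border cases of the $(3\times3)$-Lemma. For the next statement, note
that (\ref{lem:selfdual}) identifies $H^c_n$ and $H^k_n$ on normal complexes; we
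write $H_n$ for both.

\begin{corollary}[Homology sequence\DEx]\label{cor:les}
A degreewise short exact sequence $D'\to D\to D''$ of normal complexes induces a
natural long exact sequence
\[
 \cdots\to H_n(D')\to H_n(D)\to H_n(D'')\to H_{n-1}(D')\to\cdots.
\]
\end{corollary}
\begin{proof}
Applying (\ref{thm:snake}) to the differentials in degrees $n+1$ and $n-1$ shows
that the rows of
\[
\xymatrix@R=4ex@C=2.5em{
&\Coker d'_{n+1}\ar[r]\ar[d]&\Coker d_{n+1}\ar[r]\ar[d]&
\Coker d''_{n+1}\ar[r]\ar[d]&0\\
0\ar[r]&Z_{n-1}(D')\ar[r]&Z_{n-1}(D)\ar[r]&Z_{n-1}(D'')&}
\]
are exact and consist of normal maps. The vertical maps, induced by the
differentials in degree $n$, are normal by (\ref{lem:cancel}.iv) and its dual.
Their kernels are the objects $H^k_n$ and their cokernels the objects
$H^c_{n-1}$. Apply (\ref{thm:snake}) to this diagram, and splice the resulting
sequences along the natural isomorphisms $H^c_n\cong H^k_n$.
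\end{proof}

\begin{corollary}[Sequence of a composite\DEx]\label{cor:composite}
If $f\colon U\to V$, $g\colon V\to W$ and $gf$ are normal, there is a natural exact
sequence
\[
0\to\Ker f\to\Ker gf\to\Ker g\to\Coker f\to\Coker gf\to\Coker g\to0.
\]
\end{corollary}
\begin{proof}
Apply (\ref{thm:snake}) to the rows $U\to V\to\Coker f$ and $W=W\to0$, with
vertical maps $gf$, $g$ and $0$.
\end{proof}

\begin{notes}
\textbf{Why the textbook construction is unavailable}\quad In $\Grp$, let $K$ be a
subgroup of order two of the Klein four-group $L\lhd A_4=Y$. Take the rows
$K\to L\to L/K$ and $L\to Y\to Y/L$, with $\kappa$ and $\xi$ the inclusions and
$\rho=0$. The pushout of $l$ along $\coker\kappa$ is the zero map $C_2\to C_3$,
which is not monic. So the pushout construction of $\partial$ fails in $\Grp$, the
pullback construction fails in $\Grp^{\mathrm{op}}$, and both fail in the di-exact
category $\Grp\times\Grp^{\mathrm{op}}$.
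\end{notes}

\section{Weaker Axioms}\label{sec:weak}

In \cite[\S\S2.2, 3.3]{PVdL} the Snake Lemma is extended beyond di-exact categories
in two directions. We obtain both extensions by inspecting the antinormal maps
which occurred above. This section is not needed in the di-exact case. For
examples separating several of the axioms of \cite{PVdL}, see \cite{Afsa}.

\begin{definition}[Dinversion and sub-di-exactness\zEx]
The \emph{dinverse} of an antinormal composite $\varepsilon\mu$ is the composite
$(\coker\mu)(\ker\varepsilon)$. Condition \textsf{DPN} says that the dinverse of
an antinormal composite which is normal is again normal. A map is \emph{subnormal}
if it is a normal map followed by a normal monomorphism; the dual notion is
\emph{cosubnormal}. A z-exact category is \emph{sub-di-exact} if it satisfies
\textsf{DPN} and every antinormal map which is subnormal or cosubnormal is normal.
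\end{definition}

\begin{theorem}[Snake Lemma under weaker axioms\DPN]\label{thm:weak}
Theorem~\ref{thm:snake} and its corollaries hold in a z-exact category satisfying
\textsf{DPN} under any one of the following assumptions:
\begin{enumerate}[(a)]
\item the category is sub-di-exact;
\item composites of normal epimorphisms are normal epimorphisms;
\item composites of normal monomorphisms are normal monomorphisms.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:selfdual} needs only \textsf{DPN}: the map $\theta$ is the dinverse
of the zero map $\varepsilon\mu$, where $\varepsilon$ is the normal epimorphism in
the given factorization of $g$. So it suffices to prove the conclusion of
(\ref{thm:kercoker}) for the diagram \eqref{eq:padded}. We keep the notation $N$,
$I$, $C$, $i$, $p$.

\emph{Case} (a)\quad The proof of (\ref{lem:shift}) for $N\to A\to I$ requires the
composites
\[
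  f_n\colon N_n\to A_n\to Z_{n-1}(A),\qquad g_n\colon Z_n(A)\to A_n\to I_n
\]
to be normal. As $f_n$ is the dinverse of $g_n$, we need only consider $g_n$. We
have $g_0=p_0$, and $g_n=0$ for $n\neq0,1$. The map $g_1$ is the normal
monomorphism $Z_1(I)\to I_1$ preceded by the map $\tau\colon Z_1(A)\to Z_1(I)$
induced by $p$. Now $\kappa$ is the composite
\[
  K\longrightarrow Z_1(A)\xrightarrow{\ \tau\ }Z_1(I)\longrightarrow Z_1(B)=L,
\]
as one checks after composing with $l$. The first arrow is epic and the last is
monic, so $\tau$ is normal by (\ref{lem:cancel}.iv) and its dual. Thus $g_1$ is
subnormal and antinormal, hence normal. Dually, the proof of (\ref{lem:shift})
goes through for $I\to B\to C$ as soon as one cosubnormal antinormal map is normal.
The proof of (\ref{thm:kercoker}) now applies unchanged.

\emph{Case} (b)\quad Here every cosubnormal map is normal. By the dual half of
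case (a), the conclusion of (\ref{lem:shift}) holds for $I\to B\to C$. In
particular, $I$ is subnormal. It remains to show that $N$ is subnormal and that
$H^c_{n-1}(N)\cong H^c_n(I)$ naturally.

Put $h=d^I_np_n\colon A_n\to I_{n-1}$ and $E=\Ker h$. By (b) and the subnormality
of $I$, the map $h$ is a normal epimorphism followed by a monomorphism. It kills
the normal subobjects $N_n$ and $Z_n(A)$ of $A_n$, which are normal in $E$ by
(\ref{lem:cancel}.iii). Applying (\ref{lem:selfdual}) to $N_n\to A_n\to I_{n-1}$
and to $Z_n(A)\to A_n\to I_{n-1}$ gives short exact sequences
\[
  N_n\to E\to Z_n(I),\qquad Z_n(A)\to E\to\Ker g_{n-1}=Z_{n-1}(N).
\]
The crossed composites $\ud^N_n\colon N_n\to Z_{n-1}(N)$ and
$v\colon Z_n(A)\to Z_n(I)$ are dinverse to each other. They have the same cokernel
object, namely the universal target of a map out of $E$ which kills both $N_n$ and
$Z_n(A)$. Finally, $v\,\ud^A_{n+1}=\ud^I_{n+1}p_{n+1}$, which is normal by (b). As
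$\ud^A_{n+1}$ and $p_{n+1}$ are epic, $v$ is normal and $\Coker v=H^c_n(I)$. By
\textsf{DPN}, $\ud^N_n$ is normal as well, and
$H^c_{n-1}(N)=\Coker\ud^N_n\cong\Coker v=H^c_n(I)$. All these identifications are
natural.

\emph{Case} (c) is dual to case (b).
\end{proof}

\begin{notes}
\textbf{Scope}\quad The subnormality check in case (a) follows the idea of the
corresponding check in \cite[2.2.2]{PVdL}. The object $E$ in case (b) is the one
used in the classical construction; compare \cite{BB} and \cite[\S3.3]{PVdL}. We
do not treat the 2-categorical theorem of \cite{CMV}, and we do not know whether
\textsf{DPN} alone implies the Snake Lemma.
\end{notes}

\end{document}
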